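\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title[Correspondences with the Suzuki and Ree curves]{The Suzuki and Ree curves have no correspondence of small degree with a Hermitian curve}
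\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montanucci and Zini proved that the Suzuki curve $\cS_8$ and the Ree curve $\cR_3$ are not Galois covered by the Hermitian curves $\cH_{64}$ and $\cH_{27}$. We determine, up to an absolute constant, how far $\cS_q$ and $\cR_q$ are from being covered by a Hermitian curve. If a cover of degree $m$ of any Hermitian curve, or of any nonsingular plane curve, covers $\cS_q$, then $m\geq cq$; if it covers $\cR_q$, then $m\geq cq^2$. Covers of degree at most $q/4$ and $q^2/9$ exist. As a consequence, the largest genus of a curve covered both by a Hermitian curve and by $\cS_q$, or by $\cR_q$, has order exactly $\sqrt q$.
\end{abstract}

\maketitle

\section{Introduction}

By a curve we mean a projective, nonsingular, absolutely irreducible algebraic curve. A curve of genus $g$ over $\F_{\ell^2}$ is maximal if it has $\ell^2+1+2g\ell$ rational points. The basic examples are the Deligne--Lusztig curves. The Hermitian curve $\cH_\ell:X^{\ell+1}+Y^{\ell+1}+T^{\ell+1}=0$ is maximal over $\F_{\ell^2}$. The Suzuki curve $\cS_q$, with $q=2q_0^2$ and $q_0=2^h$, has genus $q_0(q-1)$ and is maximal over $\F_{q^4}$. The Ree curve $\cR_q$, with $q=3q_0^2$ and $q_0=3^h$, has genus $\frac32q_0(q-1)(q+q_0+1)$ and is maximal over $\F_{q^6}$. See \cite{HKT} for these facts.

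Maximality passes to subcovers, so one asks which maximal curves are covered by a Hermitian curve. Giulietti and Korchm\'aros \cite{GK} found the first $\F_{\ell^2}$-maximal curves not covered by $\cH_\ell$. Galois coverings were later excluded for generalized GK curves \cite{DM} and for Skabelund's cyclic covers of $\cS_q$ and $\cR_q$ \cite{GMQZ}. Recently Ma and Wang removed the Galois hypothesis for generalized GK curves with parameter $q>2$ \cite{MW1}. They also proved that, for $\ell>2$, a separable covering $\cH_\ell\to\cX$ is Galois whenever $2g(\cX)\geq3\ell$ \cite{MW2}. The Suzuki and Ree curves lie below this range.

The closest earlier work is that of Montanucci and Zini \cite{MZ}. They showed that $\cS_8$ is not Galois covered by $\cH_{64}$ and that $\cR_3$ is not Galois covered by $\cH_{27}$; the second statement is due to Rains and Zieve. Their proofs go through the possible Galois groups one at a time.

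We study a quantitative form of the problem. We work over an algebraically closed field $\F$ of the relevant characteristic, and a covering is any nonconstant morphism. For two curves $\cC$ and $\cX$ put
$$\mu(\cC,\cX)=\min\{\deg(\cZ\to\cC)\ :\ \cZ\text{ is a curve covering both }\cC\text{ and }\cX\}.$$
This is the least degree of an extension of $\F(\cC)$ containing a copy of $\F(\cX)$, and it equals $1$ exactly when $\cC$ covers $\cX$. It is a one-sided version of the correspondence degree of Lazarsfeld and Martin \cite{LM}. Our results are the following.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that
$$\mu(\cC,\cS_q)\geq c\,q\qquad\text{and}\qquad\mu(\cC,\cR_q)\geq c\,q^2$$
for every $q$ and every nonsingular plane curve $\cC$, in particular for every Hermitian curve.
\end{theorem}

Both bounds are optimal up to the value of $c$.

\begin{theorem}\label{upper}
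Let $h\geq1$. The curve $\cS_q$ has a quotient of genus $3q_0$, by a group of order $q/4$, which is covered by $\cH_{q^2}$. The curve $\cR_q$ has a quotient of genus $12q_0$, by a group of order $q^2/9$, which is covered by $\cH_{q^3}$. Hence
$$\mu(\cH_{q^2},\cS_q)\leq q/4\qquad\text{and}\qquad\mu(\cH_{q^3},\cR_q)\leq q^2/9.$$
\end{theorem}

\begin{corollary}\label{common}
Let $h\geq1$, and let $\cX$ be $\cS_q$ or $\cR_q$. The largest genus of a curve covered both by $\cX$ and by some Hermitian curve lies between $2\sqrt q$ and $C\sqrt q$, for an absolute constant $C$. The same holds with nonsingular plane curves in place of Hermitian curves.
\end{corollary}

The curves $\cS_q$ and $\cR_q$ have maps of degree $q$ and $q^2$ to the line. Thus Theorem \ref{lower} says that replacing the line by a Hermitian curve saves at most a constant factor. Its weakest consequence, $\mu>1$, extends the theorems of \cite{MZ} to all but finitely many $q$, to all Hermitian curves, and to coverings which are not Galois. The constant $c$ is effective but very small, so the two cases settled in \cite{MZ} are not reproved here. We have not determined the exact value of $\mu$.

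We outline the proof of Theorem \ref{lower}. An extension of degree $m$ gives a point $P$ of degree at most $m$ over $\F(\cC)$, in an affine space of dimension $3$ for $\cS_q$ and $5$ for $\cR_q$. Consider the equations of $P$ whose degree is small compared with $q_0$. Because $\cC$ is a nonsingular plane curve, they can be replaced by equations of small height. The tangent direction of $\cS_q$ or $\cR_q$ has large height, and this allows at most two equations with independent gradients. If $m$ is too small there are two, and they define a variety $W$ of codimension $2$. B\'ezout's inequality then forces an excess intersection between $W$ and a Frobenius twist of $W$. A computation with differentials shows that this is impossible.

Several ideas are borrowed. Extending functions from the Hermitian curve to the plane is the method of \cite{MW1}, for coverings. The combination of a Siegel lemma, a Liouville inequality and a zero estimate comes from Diophantine approximation. Lemma \ref{dense} uses the multiplier in Fedder's criterion \cite{F}. Treating a point and its Frobenius image as independent before applying B\'ezout's theorem is familiar for the Suzuki groups from \cite{BGT}.

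Section \ref{prelim} contains the equations of the curves and the height estimates. Theorems \ref{lower} and \ref{upper} are proved in Sections \ref{seclower} and \ref{secupper}. Section \ref{secsub} gives the applications to subcovers.

\section{Preliminary results}\label{prelim}

Throughout, $p\in\{2,3\}$ is the characteristic of $\F$, $q_0=p^h$ and $q=pq_0^2$. We assume $h\geq1$, as we may by decreasing $c$. All constants, including those implied by $O(\cdot)$, are absolute. We write $\cX_q$ for $\cS_q$ if $p=2$ and for $\cR_q$ if $p=3$. Its function field is defined by
\begin{equation}\label{curve}
y^q-y=x^{q_0}(x^q-x)\qquad\text{and, if }p=3,\qquad z^q-z=x^{q_0}(y^q-y).
\end{equation}
It is an elementary abelian extension of $\F(x)$ of degree $q^{p-1}$. Following \cite{HS,Pe}, put
$$u=x^{pq_0+1}-y^{pq_0}\qquad\text{and, if }p=3,\qquad v=xy^{3q_0}-z^{3q_0}.$$
Let capital letters denote $q_0$-th powers, so that $X=x^{q_0}$, and so on. These definitions and their $q_0$-th powers give, by \eqref{curve},
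\begin{equation}\label{inc}
\begin{aligned}
y&=xX-U,&\qquad u&=xX^p-Y^p,&&\\
z&=Xy-V,& v&=xY^3-Z^3&\qquad&(\text{the last two for }p=3).
\end{aligned}
\end{equation}
We use the $w=2p-1$ coordinates $\xi=(\ba;\bb)$, where
$$(\ba;\bb)=(x,u;\,y)\ \text{ if }p=2,\qquad(\ba;\bb)=(x,u,v;\,y,z)\ \text{ if }p=3.$$
The corresponding capital letters form $\Xi=(\bA;\bB)$, and powers of tuples are taken entrywise. By \eqref{inc}, a derivation $\partial$ which kills $\bA$ and $\bB^p$ satisfies $\partial\xi=(\partial x)\,\tau(\xi,X)$, where
\begin{equation}\label{tau}
\tau=(1,X^2;\,X)\ \text{ if }p=2,\qquad\tau=(1,X^3,xX^3-u;\,X,X^2)\ \text{ if }p=3.
\end{equation}
From now on $\xi$ and $\Xi$ are independent variables, unless stated otherwise. For $p=3$ the form
$$\omega=dv-x\,du+u\,dx$$
annihilates $\tau$, and $d\omega=dx\wedge du$.

Let $\cC$ be a nonsingular plane curve of degree $d$, and let $K=\F(\cC)$. Choose affine coordinate functions $s_0,t_0\in K$ such that $(0:1:0)\notin\cC$ and $s_0$ is separating. The pole divisor $\Lambda$ of $s_0$ is cut by the line at infinity, $t_0$ lies in the Riemann--Roch space $\cL(\Lambda)$, and $1,t_0,\dots,t_0^{d-1}$ is a basis of $K$ over $\F(s_0)$. The derivative of $f$ with respect to $s_0$ is written $f'$.

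\begin{lemma}\label{point}
There is a point $P=(x_0,u_0,\dots)$ of $\cX_q$, in the coordinates $\xi$, such that $R=K(P)$ is separable over $K$ of degree $m\leq\mu(\cC,\cX_q)$ and $x_0'\neq0$. All coordinates of $P$ lie in $\cL(D)$, where $D$ is twice the pole divisor of $x_0$ in $R$.
\end{lemma}

\begin{proof}
Equations \eqref{curve} have a nonconstant solution in an extension of $K$ of degree $\mu(\cC,\cX_q)$. They are defined over $\F_p$, so a Frobenius power of this solution is a solution in the maximal separable subextension. If $x_0$ is a $p$-th power in that field, then so are $y_0$ and $z_0$ by \eqref{curve}, and we take $p$-th roots. After finitely many steps $x_0'\neq0$.

All coordinates are integral over $\F[x_0]$. At a pole of $x_0$ of order $n$, the functions $y_0$ and $z_0$ have poles of order $(1+q_0/q)n$ and $(1+2q_0/q)n$, both at most $2n$. From $u_0^{q_0}=x_0^{q_0+1}-y_0$ and $v_0^{q_0}=x_0^{q_0}y_0-z_0$, the pole orders of $u_0$ and $v_0$ are at most $(q_0+2)n/q_0\leq2n$.
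\end{proof}

We fix $P,R,m,D$ until the end of Section \ref{seclower}, and we put $\theta=x_0^{q_0}$. The pair $(P,P^{q_0})$ satisfies \eqref{inc}, and
\begin{equation}\label{tangent}
P'=x_0'\,\tau(P,\theta).
\end{equation}

Let $\cA=\F[s,t,\xi]$ be the polynomial ring in $w+2$ variables. Substituting $s_0,t_0$ for $s,t$ turns $\Phi\in\cA$ into an element of $K[\xi]$, and $\Phi(P)\in R$ denotes its value at $P$. For a positive integer $k$ set
$$\cA_k=\Big\{\Phi\in\cA\ :\ \deg_\xi\Phi\leq k,\ \ \deg_{s,t}\Phi\leq\frac{k\deg D}{md}\Big\}.$$
These spaces are stable under partial derivatives, and $\cA_k\cA_l\subseteq\cA_{k+l}$.

\begin{lemma}\label{liouville}
Let $4k<q_0$ and $\Psi_0,\dots,\Psi_n\in\cA_k$. If $\sum_i\Psi_i(P)\theta^i=0$, then $\Psi_i(P)=0$ for all $i$.
\end{lemma}

\begin{proof}
The pullback of $\Lambda$ to $R$ has degree $md$. Hence all $\Psi_i(P)$ lie in $\cL(D_k)$ for a divisor $D_k$ of degree at most $2k\deg D$. If the claim fails, we may assume $\Psi_n(P)\neq0$. The relation $\Psi_n(P)=-\sum_{i<n}\Psi_i(P)\theta^{i-n}$, used at the poles of $\theta$, gives $\Psi_n(P)\in\cL(D_k-(\theta)_\infty)$. This divisor has degree at most $(2k-q_0/2)\deg D<0$, a contradiction.
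\end{proof}

The nonsingularity of the plane model is used only in the next lemma. For $j\geq0$ put $\nu(j)=\sum_{i=0}^j\min(i+1,d)$. This counts the monomials $s_0^at_0^b$ with $a+b\leq j$ and $b<d$, and $\nu(j)\geq\frac12(j+1)\min(j+1,d)$. We write $E(i)$ for $E\otimes\cO_\cC(i\Lambda)$.

\begin{lemma}\label{bundle}
Let $E$ be a vector bundle of rank $n$ on $\cC$ which contains $\cO_\cC^n$ as a subsheaf. Let $\alpha>0$ be a real number such that $\deg E\leq n\alpha d$ and $H^0(E(-i))=0$ for all $i>\alpha$. Then, for every integer $j\geq0$ with $j+1\geq\alpha$,
$$h^0(E(j))\leq n\,\nu(j)\Big(1+\frac{14\alpha}{j+1}\Big).$$
\end{lemma}

\begin{proof}
Let $N_i$ be the $\F(s_0)$-span of $H^0(E(i))$ in the generic fibre of $E$. The direct image of $E$ under $s_0:\cC\to\mathbb P^1$ is a sum of line bundles, so $\dim N_i=h^0(E(i))-h^0(E(i-1))$. Moreover $N_i+t_0N_i\subseteq N_{i+1}$, and $N_0$ contains a $K$-basis of the generic fibre. Put $\varepsilon_i=\dim N_i$ for $i<0$, and $\varepsilon_i=\dim N_i-n\min(i+1,d)$ for $i\geq0$. Then $\varepsilon_i\geq0$ and
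$$h^0(E(j))-n\,\nu(j)=\sum_{i\leq j}\varepsilon_i\qquad(j\geq0).$$
Since $\cC$ has genus $g=(d-1)(d-2)/2$, we have $\nu(j)=jd+1-g$ for large $j$. The Riemann--Roch theorem gives
\begin{equation}\label{total}
\sum_{i\in\mathbb Z}\varepsilon_i=\deg E\leq n\alpha d.
\end{equation}
If $j>d/2$, then $\nu(j)\geq(j+1)d/4$ and the claim follows from \eqref{total}.

Suppose $j\leq d/2$, and let $0\leq i\leq j$. Put $N_{i,r}=N_i+t_0N_i+\dots+t_0^rN_i\subseteq N_{i+r}$. Multiplication by $t_0$ maps $N_{i,r}/N_{i,r-1}$ onto $N_{i,r+1}/N_{i,r}$. Hence $\dim N_{i,r}-n(i+r+1)$ is a concave function of $r\in\{0,\dots,d-1-i\}$. It is at most $\varepsilon_{i+r}$, and its values at the two endpoints are $\varepsilon_i$ and $0$. Summing over $r$ and using \eqref{total}, we get $\varepsilon_i(d-i)/2\leq n\alpha d$. Thus $\varepsilon_i\leq4n\alpha$, and $\varepsilon_0\leq2n\alpha$.

At most $\alpha$ of the $\varepsilon_i$ with $i<0$ are nonzero, and each is at most $\dim N_0\leq n(1+2\alpha)$. Therefore
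$$\sum_{i\leq j}\varepsilon_i\leq n\alpha(1+2\alpha)+4n\alpha(j+1)\leq7n\alpha(j+1).$$
As $\nu(j)\geq(j+1)^2/2$, the claim follows.
\end{proof}

Let $\chi(k)$ be the dimension of the $K$-subspace of $R$ spanned by the values at $P$ of the monomials in $\xi$ of degree at most $k$. Then
\begin{equation}\label{doubling}
\chi(2k)\leq2^w\chi(k).
\end{equation}
Indeed, fix a graded monomial order. Then $\chi(k)$ counts the monomials of degree at most $k$ outside the initial ideal of the ideal of $P$. Halving the exponents and rounding down maps those counted by $\chi(2k)$ to those counted by $\chi(k)$, with fibres of size at most $2^w$.

\begin{proposition}\label{siegel}
Let $c_1=896$. If $\Psi\in K[\xi]$ has degree at most $k$ and $\Psi(P)=0$, then there is $f\in K[\xi]$ with $f(P)\neq0$ such that $f\Psi$ is a $K$-linear combination of elements of $\cA_{c_1k}$ vanishing at $P$.
\end{proposition}

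\begin{proof}
Let $\pi:\cZ\to\cC$ be the covering defined by $R/K$. Let $E\subseteq\pi_*\cO_\cZ(2kD)$ be the $\cO_\cC$-submodule generated by the values at $P$ of the monomials of degree at most $2k$. It is a vector bundle of rank $n=\chi(2k)$ containing $\cO_\cC^n$. We check the other hypotheses of Lemma \ref{bundle} with $\alpha=2k\deg D/(md)$.

For $i>\alpha$ we have $H^0(E(-i))\subseteq\cL(2kD-i\pi^*\Lambda)=0$. Let $\tilde R$ be a Galois closure of $R/K$. By separability, there are $n$ embeddings of $R$ in $\tilde R$ over $K$ whose restrictions to the generic fibre of $E$ are linearly independent over $\tilde R$. They embed the pullback of $E$ in a sum of $n$ line bundles, each of degree $2k[\tilde R:R]\deg D$. Hence $\deg E\leq2kn\deg D/m=n\alpha d$.

Put $j=\lfloor14\cdot2^w\alpha\rfloor$. Let $I\subseteq K[\xi]_{\leq2k}$ be the space of polynomials vanishing at $P$. Let $I_0\subseteq I$ be the $K$-span of those $\Phi\in\cA$ which vanish at $P$ and satisfy $\deg_\xi\Phi\leq2k$ and $\deg_{s,t}\Phi\leq j$. Such $\Phi$ lie in $\cA_{c_1k}$, since $w\leq5$.

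Choose monomials $M_1,\dots,M_\rho$ giving a basis of $K[\xi]_{\leq2k}/I_0$. If $e_1,\dots,e_\rho\in K$ are polynomials of degree at most $j$ in $s_0,t_0$, not all zero, then $\sum e_iM_i(P)$ is a nonzero section of $E(j)$. So $\rho\,\nu(j)\leq h^0(E(j))$. By Lemma \ref{bundle} and \eqref{doubling},
$$\dim I/I_0=\rho-n\leq\frac{14\alpha n}{j+1}<\frac{\chi(2k)}{2^w}\leq\chi(k).$$
Take $\chi(k)$ monomials of degree at most $k$ whose values at $P$ are independent over $K$. Their products with $\Psi$ lie in $I$, hence are dependent modulo $I_0$. This gives $f$.
\end{proof}

We also need two known estimates. The degree of an affine algebraic set over an algebraically closed field is the sum of the degrees of its irreducible components.

\begin{theorem}\label{degrees}
\begin{itemize}
\item[(i)] {\rm \cite{He}} The degree of an intersection of affine algebraic sets is at most the product of their degrees. The closure of the image of such a set under a linear map has degree at most that of the set.
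\item[(ii)] {\rm \cite{Ch}} On an irreducible affine variety of dimension $r$ and degree $e$, the polynomials of degree at most $k$ induce a space of functions of dimension at most $e\binom{k+r}{r}$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{lower}}\label{seclower}

For a polynomial $\Psi$, write $\nabla\Psi=\sum_l(\partial\Psi/\partial\xi_l)\,d\xi_l$. Let $\Omega$ be the $R$-vector space with basis $d\xi_1,\dots,d\xi_w$, and let $\pr$ be the projection of $R\,ds\oplus R\,dt\oplus\Omega$ onto $\Omega$. Define the $R$-spans
\begin{align*}
G_k&=\langle\nabla\Psi(P)\ :\ \Psi\in K[\xi],\ \deg\Psi\leq k,\ \Psi(P)=0\rangle\subseteq\Omega,\\
Q_k&=\langle d\Phi(P)\ :\ \Phi\in\cA_k,\ \Phi(P)=0\rangle\subseteq R\,ds\oplus R\,dt\oplus\Omega.
\end{align*}
By Proposition \ref{siegel},
\begin{equation}\label{GQ}
\pr(Q_k)\subseteq G_k\subseteq\pr(Q_{c_1k}).
\end{equation}

\begin{proposition}\label{atmost}
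There is a constant $c_2>0$ such that, for $k\leq c_2q_0$, we have $\dim G_k\leq2$ and, if $p=3$, also $\omega(P)\notin G_k$.
\end{proposition}

\begin{proof}
Each of the following steps holds when $k/q_0$ is less than a suitable constant.

{\bf Step 1.} {\it We have $Q_k\cap\Omega=0$ if $p=2$, and $Q_k\cap\Omega\subseteq R\,\omega(P)$ if $p=3$.}

Choose a basis of $Q_k$ of the form $d\Phi_i(P)$, and eliminate $ds,dt$ by Cramer's rule. This shows that $Q_k\cap\Omega$ is spanned by forms $e_x(P)dx+e_u(P)du+\cdots$ with $e_x,e_u,\ldots\in\cA_{3k}$. Differentiating $\Phi_i(P)=0$, we see that $Q_k$ annihilates the vector $(1,t_0',P')$. By \eqref{tau} and \eqref{tangent}, the coefficients of such a form satisfy, at $P$,
\begin{align*}
e_x+e_y\theta+e_u\theta^2&=0\qquad(p=2),\\
(e_x-ue_v)+e_y\theta+e_z\theta^2+(e_u+xe_v)\theta^3&=0\qquad(p=3).
\end{align*}
Lemma \ref{liouville} gives the claim.

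{\bf Step 2.} {\it If $p=3$, then $\omega(P)\notin G_k$.}

Suppose otherwise. By \eqref{GQ} and Cramer's rule, there is an identity of polynomial forms
\begin{equation}\label{omega}
f\omega=\sum_if_i\,d\Phi_i+e_1\,ds+e_2\,dt+\sum_l\Psi_l\,d\xi_l,
\end{equation}
where all the polynomials lie in $\cA_{O(k)}$, $f(P)\neq0$, and $\Phi_i(P)=\Psi_l(P)=0$. Evaluating \eqref{omega} on $(1,t_0',P')$ shows that $e_1+t_0'e_2\in K[\xi]$ vanishes at $P$. By \eqref{GQ}, we may take $Q=Q_l$ with $l=O(k)$ so large that $\cA_l$ contains all the polynomials in \eqref{omega} and
\begin{equation}\label{e12}
de_1(P)+t_0'\,de_2(P)\in Q+R\,ds+R\,dt.
\end{equation}

Let $\Pi\subseteq R^7$ be the common kernel of $Q$ and $\omega(P)$. We claim that the value at $P$ of $de_1\wedge ds+de_2\wedge dt$ vanishes on $\Pi$. If $e_2(P)=0$, then $e_1(P)=0$ too, so $de_1(P),de_2(P)\in Q$ and the claim holds. If $e_2(P)\neq0$, then \eqref{omega} gives $dt=t_0'\,ds$ on $\Pi$. The $2$-form then restricts to $(de_1+t_0'\,de_2)\wedge ds$, which is zero on $\Pi$ by \eqref{e12}.

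Now take the exterior derivative of \eqref{omega}, evaluate at $P$ and restrict to $\Pi$. All terms other than $f\,d\omega$ vanish, so $dx\wedge du$ vanishes on $\Pi$. On the other hand, the projection of $\Pi$ to the $\xi$-coordinates has annihilator $(Q+R\,\omega(P))\cap\Omega$, which equals $R\,\omega(P)$ by Step 1. So this projection is $\ker\omega(P)$, on which $dx$ and $du$ are independent. This is a contradiction.

{\bf Step 3.} As $Q_k\cap\Omega\subseteq G_k$, Steps 1 and 2 give $Q_k\cap\Omega=0$ for both values of $p$. Hence $\dim Q_k\leq2$. Apply this with $c_1k$ in place of $k$ and use \eqref{GQ}.
\end{proof}

Let $\Gamma\subseteq\bar K^w$ be the set of the $m$ conjugates of $P$ over $K$. Since $R/K$ is separable, the polynomials over $\bar K$ of degree at most $k$ which vanish on $\Gamma$ are spanned by those over $K$ which vanish at $P$. So their gradients at any point of $\Gamma$ span a conjugate of $\bar K\otimes_RG_k$.

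Let $k_0$ be the least positive integer with $\binom{k_0+w-1}{w-1}>m$. Then $k_0=O(m^{1/(w-1)})$. For any $w-1$ independent linear forms in $\xi$, some nonzero polynomial of degree at most $k_0$ in these forms vanishes on $\Gamma$.

\begin{lemma}\label{atleast}
We have $\dim G_{k_0}\geq2$.
\end{lemma}

\begin{proof}
Otherwise we can choose $w-1$ independent linear forms over $\bar K$ whose differentials span a space meeting every conjugate of $\bar K\otimes G_{k_0}$ trivially. Let $\Psi$ be a nonzero polynomial of least degree in these forms which vanishes on $\Gamma$. Its degree is at most $k_0$, so its gradient vanishes on $\Gamma$. By minimality, its partial derivatives are zero. Thus $\Psi$ is a $p$-th power, again contradicting minimality.
\end{proof}

Since $q^{p-1}=p^{p-1}q_0^{w-1}$, Theorem \ref{lower} follows once we show that $q_0=O(k_0)$. \emph{We assume from now on that $q_0/k_0$ exceeds a sufficiently large constant, and we derive a contradiction.} In particular, Lemma \ref{liouville} applies to all the polynomials in $\cA_{O(k_0)}$ which occur below.

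By Proposition \ref{atmost} and Lemma \ref{atleast}, the space $G=G_k$ has dimension $2$ and does not depend on $k$ for $k_0\leq k\leq c_2q_0$. Put $k_1=c_1k_0$. By \eqref{GQ}, there are $\Phi_1,\Phi_2\in\cA_{k_1}$ vanishing at $P$ such that $\nabla\Phi_1(P),\nabla\Phi_2(P)$ is a basis of $G$. We can arrange that
\begin{equation}\label{special}
\Phi_1,\Phi_2\in\F[s,t,\ba,\bb^p]\qquad\text{if }G\subseteq\langle d\ba\rangle.
\end{equation}
Indeed, in that case all iterated partial derivatives of $\Phi_i$ with respect to $\bb$ vanish at $P$, by induction on their order. Write $\Phi_i=\sum_\beta\bb^\beta\Phi_{i\beta}$, with all exponents in $\beta$ less than $p$ and $\Phi_{i\beta}\in\F[s,t,\ba,\bb^p]$. Descending induction on $|\beta|$ gives $\Phi_{i\beta}(P)=0$. The gradients of the $\Phi_{i\beta}$ at $P$ span $G$, and we replace $\Phi_1,\Phi_2$ by two of these polynomials.

The $K$-scheme $\Phi_1=\Phi_2=0$ is smooth at $P$. Let $W\subseteq\mathbb A^w_K$ be its irreducible component through $P$. It is geometrically reduced of dimension $\delta=w-2$, and each of its geometric components meets $\Gamma$.

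\begin{lemma}\label{dense}
Let $k_2=\lfloor c_2q_0/2\rfloor$. Every polynomial over $\bar K$ of degree at most $k_2$ which vanishes on $\Gamma$ vanishes on $W$.
\end{lemma}

\begin{proof}
Let $J\subseteq\bar K[\xi]$ be the ideal generated by these polynomials. For an ideal $I$, let $I^{[p]}$ be the ideal generated by the $p$-th powers of its elements. Choose $\eta_1,\dots,\eta_\delta$ among the coordinates so that the Jacobian determinant $\Delta$ of $(\Phi_1,\Phi_2,\eta)$ is nonzero at $P$, hence on $\Gamma$. The completed local ring at a point $P_1\in\Gamma$ is
$$\bar K[[\Phi_1,\Phi_2,\eta-\eta(P_1)]].$$
Let $\mathfrak m$ be its maximal ideal, let $\mathfrak n=(\eta-\eta(P_1))$, and let $\partial_i=\partial/\partial\eta_i$ in these coordinates.

By Cramer's rule, $\Delta\partial_i$ is a derivation of $\bar K[\xi]$, independent of $P_1$, which raises degrees by at most $2k_1$. Suppose $\Psi$ vanishes on $\Gamma$ and has degree at most $c_2q_0$. Its gradient at each point of $\Gamma$ is a combination of those of $\Phi_1$ and $\Phi_2$. Hence $\Delta\partial_i\Psi$ vanishes on $\Gamma$ too.

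Now let $\deg\Psi\leq k_2$. As $\delta(p-1)\leq6$ and $k_2+12k_1\leq c_2q_0$, we can repeat this $\delta(p-1)$ times. By the Leibniz rule and induction, $\partial^\beta\Psi(P_1)=0$ for $|\beta|\leq\delta(p-1)$. This includes every $\beta$ with all entries less than $p$. Therefore $\Psi\in(\Phi_1,\Phi_2)+\mathfrak m^{[p]}$, and so $(\Phi_1\Phi_2)^{p-1}\Psi\in\mathfrak m^{[p]}$. Write
$$(\Phi_1\Phi_2)^{p-1}\Psi=\sum_\gamma\xi^\gamma\,\Psi_\gamma^p,\qquad\gamma\in\{0,\dots,p-1\}^w,\quad\Psi_\gamma\in\bar K[\xi].$$
The monomials $\xi^\gamma$ form a basis of the local ring modulo $\mathfrak m^{[p]}$. Hence $\Psi_\gamma(P_1)=0$ for all $\gamma$ and all $P_1\in\Gamma$. Also $\deg\Psi_\gamma\leq(2(p-1)k_1+k_2)/p\leq k_2$. We have shown that
$$(\Phi_1\Phi_2)^{p-1}J\subseteq J^{[p]}.$$

Suppose $J\subseteq(\Phi_1,\Phi_2)+\mathfrak n^r$ in the completed local ring; this holds for $r=1$. Then $(\Phi_1\Phi_2)^{p-1}J\subseteq(\Phi_1^p,\Phi_2^p)+\mathfrak n^{pr}$. Taking the coefficient of $(\Phi_1\Phi_2)^{p-1}$ gives $J\subseteq(\Phi_1,\Phi_2)+\mathfrak n^{pr}$. By iteration, $J\subseteq(\Phi_1,\Phi_2)$ at every point of $\Gamma$. So $J$ vanishes on $W$.
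\end{proof}

For a power $r$ of $p$, let a superscript $(r)$ mean that all coefficients are raised to the $r$-th power. The variety $W^{(q_0)}$ is defined over $K^{q_0}$ and contains $P^{q_0}$. Consider the closed subset of $\mathbb A_K^{2w}$ given by
$$\xi\in W,\qquad\Xi\in W^{(q_0)},\qquad(\xi,\Xi)\text{ satisfies }\eqref{inc}.$$
Let $T$ be an irreducible component of it through $(P,P^{q_0})$.

\begin{lemma}\label{dominant}
The projection $T\to W$ is dominant.
\end{lemma}

\begin{proof}
Let $e$ be the degree of $W$ over $\bar K$. A general linear projection maps $W$ onto a hypersurface of degree $e$ in $\mathbb A^{w-1}$. Some nonzero polynomial of degree at most $k_0$ vanishes on the image of $\Gamma$. By Lemma \ref{dense} it vanishes on this hypersurface, so $e\leq k_0$. The same lemma gives, for $2e\leq k\leq k_2$,
$$\chi(k)\geq\binom{k+\delta+1}{\delta+1}-\binom{k-e+\delta+1}{\delta+1}\geq\frac{e\,(k/2)^\delta}{\delta!}.$$

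The product of the degrees of the equations \eqref{inc} is at most $64$. By Theorem \ref{degrees}(i), the closure of the image of $T$ in $W$ has degree at most $64e^2$. It contains $\Gamma$. If its dimension is less than $\delta$, then Theorem \ref{degrees}(ii) gives
$$\chi(k)\leq64e^2(k+1)^{\delta-1}.$$
The two bounds are incompatible when $k$ is a large enough constant multiple of $e$. Such a $k$ is at most $k_2$, because $e\leq k_0$.
\end{proof}

For the rest of the section, $\xi$ and $\Xi$ also denote the coordinate functions in $K(T)$. By Lemma \ref{dominant}, $K(\xi)=K(W)$. Any polynomial relation over $K$ between these functions specializes to $(P,P^{q_0})$. In $K(T)$ we have
\begin{equation}\label{twist}
\Phi_i^{(pq_0)}(\bA^p,\bB^p)=\Phi_i^{(q_0)}(\Xi)^p=0,\qquad i=1,2.
\end{equation}

Let $\Phi_i'\in K[\xi]$ be obtained by differentiating the coefficients of $\Phi_i\in K[\xi]$, and define the polynomials
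$$g_i(\xi,X)=\nabla\Phi_i\cdot\tau(\xi,X),\qquad F(\xi,X)=\Phi_1'\,g_2-\Phi_2'\,g_1.$$
Each $g_i$ has degree at most $p$ in $X$, with coefficients in $\cA_{O(k_0)}$. Pairing with $\tau(P,X)$ is a linear map $\Omega\to R[X]$. It is injective if $p=2$ and has kernel $R\,\omega(P)$ if $p=3$. By Proposition \ref{atmost}, $g_1(P,X)$ and $g_2(P,X)$ are therefore linearly independent over $R$. By Lemma \ref{liouville}, $g_i(P,\theta)\neq0$. Differentiating $\Phi_i(P)=0$ gives $\Phi_i'(P)=-x_0'\,g_i(P,\theta)$. Hence
\begin{equation}\label{FP}
F(P,X)=x_0'\big(g_2(P,\theta)\,g_1(P,X)-g_1(P,\theta)\,g_2(P,X)\big)\neq0\quad\text{in }R[X].
\end{equation}

Put $M=K(\xi,X)\subseteq K(T)$. By \eqref{inc}, $M=K(x,\bA,\bB^p)$.

\begin{lemma}\label{Fzero}
We have $F(\xi,X)=0$ in $M$.
\end{lemma}

\begin{proof}
We first show that the differentials of the entries of $\bA$ and $\bB^p$ span a subspace of $\Omega_{M/\F}$ of dimension at most $\delta$. Let $M_0=K^{q_0}(\bA,\bB^p)\subseteq K^{q_0}(\Xi)$. If $\Xi$ is not the generic point of the $K^{q_0}$-variety $W^{(q_0)}$, then $M_0$ has transcendence degree at most $\delta$ over the perfect field $\F$, and the claim follows. Otherwise $M_0/K^{q_0}$ is separable, because $W^{(q_0)}$ is geometrically reduced. Then $\dim\Omega_{M_0/K^{q_0}}\leq\delta$, and the claim follows since the elements of $K^{q_0}$ are $p$-th powers in $M$.

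As $M\supseteq K(W)$, we have $\dim\Omega_{M/\F}\geq\delta+1$. So some nonzero $\F$-derivation $\partial$ of $M$ kills $\bA$ and $\bB^p$. It satisfies $\partial\xi=(\partial x)\tau(\xi,X)$, and $(\partial s_0,\partial x)\neq(0,0)$. Applying $\partial$ to $\Phi_i(\xi)=0$ gives
$$(\partial s_0)\,\Phi_i'(\xi)+(\partial x)\,g_i(\xi,X)=0,\qquad i=1,2.$$
The determinant $F(\xi,X)$ of this system must vanish.
\end{proof}

We now distinguish two cases.

{\bf Case $G\not\subseteq\langle d\ba\rangle$.} By \eqref{tau}, the polynomials $g_1(P,X)$ and $g_2(P,X)$ do not both lie in $R+RX^p$. Their Wronskian with respect to $X$ is then nonzero. For otherwise their ratio would be a nonconstant rational function of $X^p$, and as they have degree at most $p$, both would lie in $R+RX^p$. By Lemma \ref{liouville}, the Wronskian does not vanish at $X=\theta$. By \eqref{FP}, $(\partial F/\partial X)(P,\theta)\neq0$.

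Together with Lemma \ref{Fzero}, this shows that $M/K(W)$ is separable algebraic. So $\Omega_{M/K}$ is generated by the $d\xi_l$, subject only to the relations $\nabla\Phi_1=\nabla\Phi_2=0$.

Differentiate \eqref{twist} in $\Omega_{M/K}$. The entries of $\bA$ lie in $M$, so we obtain linear relations between the differentials of the entries of $\bB^p$. Their coefficients specialize to the elements $(\partial\Phi_i/\partial b)(P)^{pq_0}$, for $b$ in $\bb$, and these are not all zero. Thus $d(Y^2)=0$ if $p=2$, while $d(Y^3)$ and $d(Z^3)$ are dependent if $p=3$. By \eqref{inc},
$$d(Y^p)=X^pdx-du\qquad\text{and, if }p=3,\qquad d(Z^3)=2x\,d(Y^3)-\omega.$$
Put $\Theta=\nabla\Phi_1\wedge\nabla\Phi_2$ if $p=2$, and $\Theta=\omega\wedge\nabla\Phi_1\wedge\nabla\Phi_2$ if $p=3$. We conclude that all coefficients of the polynomial form $(X^pdx-du)\wedge\Theta$ vanish on $T$. Specializing and applying Lemma \ref{liouville}, we get
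$$dx\wedge\Theta(P)=du\wedge\Theta(P)=0.$$
Here $\Theta(P)\neq0$ by Proposition \ref{atmost}. If $p=2$, it follows that $G=\langle dx,du\rangle$. If $p=3$, it follows that $G+R\,\omega(P)=\langle dx,du,\omega(P)\rangle=\langle dx,du,dv\rangle$. Both contradict $G\not\subseteq\langle d\ba\rangle$.

{\bf Case $G\subseteq\langle d\ba\rangle$.} Put $M_1=K(\ba,\bb^p)\subseteq K(W)$. By \eqref{tau} and \eqref{special}, $F=F_0+F_1X^p$ with $F_0,F_1\in K[\ba,\bb^p]$. By \eqref{FP}, $F_0$ and $F_1$ do not both vanish on $W$. So Lemma \ref{Fzero} gives $X^p\in M_1$. By \eqref{inc}, all entries of $\bA^p$ and $\bB^p$ then lie in $M_1$. In $\Omega_{M_1/K}$ we have
$$d(y^p)=x^pd(X^p)-d(U^p)$$
and, if $p=3$,
$$d(z^3)=y^3d(X^3)+X^3d(y^3)-d(V^3).$$
Hence
\begin{equation}\label{spans}
\langle d(\bb^p)\rangle\subseteq\langle d(\bA^p)\rangle\qquad\text{in }\Omega_{M_1/K}.
\end{equation}

The space $\Omega_{M_1/K}$ has dimension at least $\delta=2p-3$, and it is generated by $d\ba$ and $d(\bb^p)$. By \eqref{special}, the equations $\Phi_1=\Phi_2=0$ give two independent relations between the $p$ entries of $d\ba$. So the left side of \eqref{spans} has dimension at least $(2p-3)-(p-2)=p-1$.

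On the other hand, by \eqref{special}, the equations \eqref{twist} involve the entries of $\bB^p$ only through their $p$-th powers. Differentiating them gives two relations between the $p$ entries of $d(\bA^p)$. These are independent, as their coefficients specialize to the $pq_0$-th powers of those of $\nabla\Phi_1(P)$ and $\nabla\Phi_2(P)$. So the right side of \eqref{spans} has dimension at most $p-2$, a contradiction.

Both cases are impossible, and Theorem \ref{lower} is proved.

\section{Proof of Theorem \ref{upper}}\label{secupper}

Put $n=2h+1\geq3$, so that $q=p^n$, and choose $\lambda$ with $\F_q=\F_p(\lambda)$. For $\alpha\in\F_q$, the function $y_\alpha=\sum_{i=0}^{n-1}(\alpha y)^{p^i}$ on $\cX_q$ satisfies
\begin{equation}\label{AS}
y_\alpha^p-y_\alpha=\alpha x^{q_0}(x^q-x).
\end{equation}
Let $\cY$ be the curve with function field $\F(x,y_1,y_\lambda)$.

For polynomials over $\F_q$, write $f_1\sim f_2$ if $f_1-f_2=f^p-f$ for some polynomial $f$ over $\F_q$. For $\alpha\neq0$, the right side of \eqref{AS} is equivalent to a polynomial of degree $pq_0+1$. Hence $\F(\cY)/\F(x)$ has degree $p^2$, and $\cY$ is the quotient of $\cX_q$ by a group of order $q^{p-1}/p^2$. The conductor-discriminant formula gives
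$$2g(\cY)-2=-2p^2+(p^2-1)(pq_0+2).$$
So $g(\cY)=3q_0$ if $p=2$, and $g(\cY)=12q_0$ if $p=3$.

We show that $\cH_{q^p}$ covers $\cY$ by making two substitutions. We use the usual relation between quadratic forms and additive polynomials, as in \cite{GV}.

\begin{lemma}\label{sub1}
There are a nonzero additive polynomial $L\in\F_q[t]$ and $\gamma_1,\gamma_\lambda\in\F_q$ such that
$$\alpha L(t)^{q_0}\big(L(t)^q-L(t)\big)\sim\gamma_\alpha\,t(t^q-t)\qquad\text{for }\alpha\in\{1,\lambda\}.$$
\end{lemma}

\begin{proof}
Consider the ring $\F_q[\varphi,\varphi^{-1}]$ with $\varphi a=a^p\varphi$ for $a\in\F_q$. The element $\varphi^n$ is central, and $(a\varphi^i)^*=\varphi^{-i}a$ defines an anti-involution. Identify $\sum_{i\geq0}a_i\varphi^i$ with $\sum a_it^{p^i}$. For additive polynomials $A,B$ we have
\begin{equation}\label{polar}
A(t)B(t)\sim\epsilon\,t^2+\sum_{i>0}b_i\,t^{p^i+1}\qquad\text{for some }\epsilon\in\F_q,
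\end{equation}
where $A^*B+B^*A=\sum b_i\varphi^i$. This is immediate for monomials, and follows in general by additivity.

Put $\kappa=\lambda^{pq_0}$, which also generates $\F_q$. Define $L=\sum_{i=0}^hl_i\varphi^i$ by $l_0=1$ and
$$(\kappa^{p^i}-\kappa)\,l_i=(\kappa^{p^i}-\lambda^p)\,l_{i-1}^p,\qquad1\leq i\leq h.$$
Since $\kappa^{p^{h+1}}=\lambda^p$, a comparison of coefficients gives
\begin{equation}\label{ore}
(\lambda^p\varphi-\kappa)L=(\varphi-1)L\kappa.
\end{equation}
For $A=\varphi^hL$ and $B=\alpha(\varphi^n-1)L$, the element $N_\alpha=A^*B+B^*A$ equals
$$N_\alpha=(\varphi^n-1)\,L^*\varphi^{-h-1}(\alpha^p\varphi-\alpha^{pq_0})\,L.$$
All its exponents lie between $-n$ and $n$. By \eqref{ore}, $N_\lambda=N_1\kappa$. Applying $*$ gives $N_\lambda=\kappa N_1$. So $N_1$ and $N_\lambda$ commute with $\kappa$, and their exponents are multiples of $n$. By \eqref{polar},
$$\alpha L(t)^{q_0}\big(L(t)^q-L(t)\big)\sim\gamma_\alpha t^{q+1}+\epsilon_\alpha t^2\qquad\text{for }\alpha\in\{1,\lambda\},$$
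with $\gamma_\alpha,\epsilon_\alpha\in\F_q$. The left side vanishes on $\F_q$. Hence $(\gamma_\alpha+\epsilon_\alpha)a^2$ has absolute trace zero for all $a\in\F_q$. The squares span $\F_q$ over $\F_p$, so $\epsilon_\alpha=-\gamma_\alpha$.
\end{proof}

\begin{lemma}\label{sub2}
There are $\sigma,t\in\F(\cH_{q^p})$, with $t$ nonconstant, such that $\sigma^q-\sigma=t(t^q-t)$.
\end{lemma}

\begin{proof}
For any $\beta\in\F^*$ we can write $\F(\cH_{q^p})=\F(r,\zeta)$ with $\zeta^{q^p}-\zeta=\beta r^{q^p+1}$. Write $f_1\approx f_2$ if $f_1-f_2=f^q-f$ for some $f$ in this field, and put $r_j=r^{q^j}$. Then $\beta r_0r_p\approx0$. It suffices to find $\beta$ and a nonconstant $t$ with $t(t^q-t)\approx\beta r_0r_p$.

If $p=2$, let $\iota^2+\iota+1=0$, so that $\iota^q=\iota^2$. For $t=\iota(r_1+r_0)$,
$$t(t^q-t)=r_0r_2+(r_1r_2+r_0r_1)+(\iota r_1^2+\iota^2r_0^2)\approx r_0r_2.$$

If $p=3$, let $\iota^2=-1$, so that $\iota^q=-\iota$. For $t=r_2+(1-\iota)r_1+\iota r_0$ we have $t^q-t=r_3+\iota r_2-r_1-\iota r_0$, and
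\begin{align*}
t(t^q-t)=\iota r_0r_3&+\big((1-\iota)r_1r_3-(1+\iota)r_0r_2\big)\\
&+\big(r_2r_3+\iota r_1r_2-(1+2\iota)r_0r_1\big)\\
&+\big(\iota r_2^2-(1-\iota)r_1^2+r_0^2\big).
\end{align*}
Since $a^qr_{i+1}r_{j+1}\approx ar_ir_j$ for $a\in\F$, each of the three brackets is $\approx0$. So $t(t^q-t)\approx\iota r_0r_3$.
\end{proof}

For $\gamma\in\F_q$, the element $\gamma(\sigma^q-\sigma)$ has the form $f^p-f$. By Lemmas \ref{sub1} and \ref{sub2}, the equations \eqref{AS} for $\alpha=1,\lambda$ and $x=L(t)$ therefore split in $\F(\cH_{q^p})$. Hence $\cH_{q^p}$ covers $\cY$. The normalization of a component of $\cH_{q^p}\times_\cY\cX_q$ covers $\cX_q$ and has degree at most $q^{p-1}/p^2$ over $\cH_{q^p}$. This proves Theorem \ref{upper}.

For $q=8$ the group has order $2$. So $\cS_8$, which is not Galois covered by $\cH_{64}$ by \cite{MZ}, is a double cover of a curve covered by $\cH_{64}$.

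\section{Subcovers of $\cS_q$ and $\cR_q$}\label{secsub}

\begin{proposition}\label{subcover}
Let $\cX_q\to\cY$ be a covering of separable degree $n$. If $\cY$ is covered by a nonsingular plane curve, then $n\geq c\,q^{p-1}$ and $g(\cY)\leq1+3q_0/c$.
\end{proposition}

\begin{proof}
The curve $\cX_q$ is defined over $\F_p$, so it is isomorphic to its Frobenius twists. We may therefore assume that the covering is separable of degree $n$. Let $\cC$ be a nonsingular plane curve covering $\cY$. A component of $\cC\times_\cY\cX_q$ shows that $\mu(\cC,\cX_q)\leq n$, and Theorem \ref{lower} gives the first bound. The second follows from $g(\cX_q)\leq3q_0q^{p-1}$ and the Riemann--Hurwitz formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{common}]
The upper bound is Proposition \ref{subcover}. The lower bound follows from Theorem \ref{upper}, since both genera there exceed $2\sqrt q$.
\end{proof}

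Three quotients of $\cR_3$ which are not Galois covered by $\cH_{27}$ were found in \cite{MZ}. Proposition \ref{subcover} gives a general statement of this kind for large $q$.

\begin{corollary}
No Hermitian curve covers $\cS_q/N$ if $N\leq{\rm Aut}(\cS_q)$ has order less than $cq$. No Hermitian curve covers $\cR_q/N$ if $N\leq{\rm Aut}(\cR_q)$ has order less than $cq^2$.
\end{corollary}

By Theorem \ref{upper}, these ranges cannot be extended to include the orders $q/4$ and $q^2/9$. We do not know whether $\mu(\cH_{q^2},\cS_q)=q/4$ and $\mu(\cH_{q^3},\cR_q)=q^2/9$ for all $h\geq1$.

\end{document}
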